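\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bC}{\mathbf C}
\newcommand{\bn}{\mathbf n}
\newcommand{\Per}{\mathbf P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sing}{Sing}

\title[Singular isoperimetric regions for analytic metrics]{Singular isoperimetric regions for real analytic metrics}
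\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Isoperimetric boundaries in a closed Riemannian $(n+1)$-manifold can have a singular set of dimension $n-7$, but the known examples use metrics that are only $C^\infty$. We construct examples with real analytic metrics on every closed manifold of dimension at least $8$, answering a question of Niu. In dimension $8$ we can prescribe the volume fraction, the mean curvature, the singular points, and an arbitrary singular area-minimizing tangent cone at each point. In higher dimensions the singular set can be any closed analytic submanifold of codimension at least $8$ with trivial normal bundle, again with any volume fraction and any mean curvature.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n+1$, and let $0<\theta<1$. An isoperimetric region of volume fraction $\theta$ is a minimizer for
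\begin{equation}
\inf\{\Per_g(E):\ |E|_g=\theta|M|_g\},
\end{equation}
where $\Per_g$ is the perimeter. We call it \emph{unique} if it is the only minimizer up to null sets and, when $\theta=\frac12$, up to taking the complement. Minimizers exist. Their boundaries are smooth hypersurfaces of constant mean curvature away from a closed singular set of dimension at most $n-7$ \cite{GMT,Mor03}.

The first examples with singularities are due to Niu \cite{Niu}, who built on Smale's singular homological minimizers \cite{Sm99,Sm00}. He found an $8$-manifold whose isoperimetric region of half volume has two singular points modelled on the Simons cone, as well as higher dimensional examples that are singular along a sphere. Marshall-Stevens and Niu \cite{MN1} then obtained examples with minimal boundary on every closed manifold of dimension at least $8$. In \cite{MN2} they obtained examples with isolated singularities and nonzero mean curvature. Both papers require the cones to be strictly stable and strictly minimizing.

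All of these metrics are made with cutoff functions, and Niu asked whether an analytic metric is possible \cite[Remark 1.2]{Niu}. One cannot simply approximate a smooth example, since in dimension $8$ a generic perturbation of the metric removes the singularities \cite{MNP}. Our main theorem answers the question. By a \emph{regular minimizing cone} we mean an area-minimizing boundary which is a cone with singular set exactly $\{0\}$. Recall that every smooth manifold has a compatible real analytic structure.

\begin{Theorem}[Isolated singularities]\label{thm:main}
Let $M$ be a closed connected real analytic manifold of dimension $n+1\ge8$, and let $\theta\in(0,1)$ and $H\in\R$. Let $p_1,\dots,p_k\in M$ be distinct points and let $\bC_1,\dots,\bC_k\subset\R^{n+1}$ be regular minimizing cones. If both $n\ge8$ and $H\neq0$, assume that the cones are strictly minimizing.

Then $M$ has a real analytic metric for which the isoperimetric region of volume fraction $\theta$ is unique. Its boundary is connected, has mean curvature $H$, and has singular set $\{p_1,\dots,p_k\}$. The unique tangent cone at $p_i$ is $\bC_i$.
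\end{Theorem}

\begin{Remark}\hfill
\begin{itemize}
\item In dimension $8$, an isoperimetric boundary has finitely many singular points, and the tangent cones there are regular minimizing cones. So in this dimension the theorem realizes every list of cones that the regularity theory permits.
\item The same proof gives analytic metrics with singular homologically area-minimizing hypersurfaces (Theorem \ref{thm:hom}). For smooth metrics such examples are due to Smale \cite{Sm99} and, for general cones, to Zhang \cite{Zh1}.
\end{itemize}
\end{Remark}

We next consider singular sets of positive dimension. Here we use the quadratic cones
\[
\bC^{p,q}=\{(x',x'')\in\R^{p+1}\times\R^{q+1}:\ q|x'|^2=p|x''|^2\}.
\]
Every Euclidean space of dimension at least $8$ contains a minimizing one.

\begin{Theorem}[Higher dimensional singular sets]\label{thm:main2}
Let $M$, $\theta$ and $H$ be as above. Let $S_1,\dots,S_k\subset M$ be disjoint closed connected analytic submanifolds with trivial normal bundles, of codimensions $m_i+1\ge8$. Let $\bC_i\subset\R^{m_i+1}$ be minimizing quadratic cones.

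Then $M$ has a real analytic metric for which the isoperimetric region of volume fraction $\theta$ is unique. Its boundary is connected, has mean curvature $H$, and has singular set $S_1\cup\dots\cup S_k$. The unique tangent cone at each point of $S_i$ is $\bC_i\times\R^{n-m_i}$.
\end{Theorem}

Taking $S_1$ to be a sphere $\mathbb S^{n-7}$ in a coordinate ball, we see that the bound $n-7$ is attained on every $M$, by an analytic metric, for every $\theta$ and $H$. To our knowledge, non-isolated singularities with $H\ne0$ are new even for smooth metrics. If one asks only for a smooth metric and $H=0$, the $\bC_i$ may be arbitrary regular minimizing cones (Proposition \ref{prop:global}).

\subsection*{Idea of the construction}
We first build a smooth example that survives every small perturbation of the metric, in a weighted norm, which preserves the volume fraction and keeps the mean curvature of the boundary constant. The tool is a subcalibration, in the sense of De Philippis and Paolini \cite{DPP}, whose defining inequalities hold with a definite margin. Near the singular set it comes from the Hardt--Simon foliation \cite{HS}, which also underlies \cite{Zh1}. Quantitative minimality of cones is studied in \cite{DPM,Niu26a,Niu26b}, and Lemma \ref{lem:cone} is in the same spirit. Away from the singular set we use a conformal change as in \cite{Sm99,Sm00}. To pass from local to global minimality we make the metric very large away from the boundary. This was suggested by Morgan \cite[Section 13.2]{Mor16} and carried out, by stretching, in \cite{MN1}.

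We then look for an analytic metric among the allowed perturbations. For isolated singularities, keeping the cones imposes finitely many conditions, and we meet them with the implicit function theorem. See \cite{CHS,CLW} for related perturbation theory. Along a submanifold there are infinitely many conditions. In that case we place the boundary inside the zero set of a global analytic function and correct its mean curvature using Cartan's Theorem B.

\section{Preliminaries}\label{sec:pre}

For a set $E$ of finite perimeter, $\Per_g(E;U)=\mathcal H^n_g(\partial^*E\cap U)$. The mean curvature of a boundary is the divergence of its outer unit normal $\nu$. If $g'=e^{2u}g$, then
\begin{equation}\label{eq:conf}
H_{g'}=e^{-u}(H_g+n\,\partial_\nu u),\qquad
\dv_{g'}(e^{-u}X)=e^{-u}(\dv_gX+n\,Xu).
\end{equation}
Since we may rescale the final metric, it suffices to prove each theorem for some mean curvature with the same sign as $H$. The letters $c,C$ denote positive constants that may change from line to line.

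\subsection*{Minimizing cones}
Let $\bC=\partial E\subset\R^{m+1}$ be a regular minimizing cone. Its link is connected and its complement has two components. Let $\mu_1<\mu_2\le\cdots$ be the eigenvalues of $-\Delta-|A|^2$ on the link, and let $\varphi_1>0$ be a first eigenfunction. The \emph{indicial roots} of $\bC$ are
\[
\gamma_j^\pm=-\tfrac{m-2}2\pm\sqrt{\tfrac{(m-2)^2}4+\mu_j}.
\]
They are real by stability, and $\gamma_1^-\le\gamma_1^+<0$. The cone is \emph{strictly minimizing} if, for some $c>0$, every competitor for $\bC\cap B_1$ which avoids $B_\eps$ has at least $c\eps^m$ more area.

\begin{Theorem}[{\cite[(1.9), Theorems 2.1 and 3.2]{HS}}]\label{thm:HS}
Each component of $\R^{m+1}\setminus\bC$ contains a smooth connected properly embedded minimal hypersurface $\Gamma$ that meets each ray of the component exactly once, and transversally. Outside a compact set, $\Gamma$ is the normal graph over $\bC$ of a positive function
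\[
u=(c_1+c_2\log r)\,r^\gamma\varphi_1+O(r^{\gamma-\eps}),\qquad r=|x|\to\infty,
\]
where $\eps>0$, $(c_1,c_2)\neq(0,0)$ and $\gamma\in\{\gamma_1^-,\gamma_1^+\}$. If $\bC$ is strictly minimizing, then $\gamma=\gamma_1^+$ on both sides.
\end{Theorem}

By interior elliptic estimates, this expansion may be differentiated. Put
\[
a(\bC)=\begin{cases}0&\text{if $\bC$ is strictly minimizing},\\ \gamma_1^+-\gamma_1^-&\text{otherwise}.\end{cases}
\]
Then $0\le a(\bC)<m-2$. Since $\gamma_1^++\gamma_1^-=2-m$, on both sides of $\bC$ we have
\begin{equation}\label{eq:a}
a+m-2+2\gamma>0\qquad\text{whenever }a>a(\bC).
\end{equation}

\begin{Lemma}\label{lem:a}
If $\bC$ is quadratic then $a(\bC)=0$. If $m=7$ then $a(\bC)<1$.
\end{Lemma}
\begin{proof}
Minimizing quadratic cones are strictly minimizing; see \cite[Corollary 1.6]{Zh2}. By Simons \cite{Si68} and Perdomo \cite{Per}, $\mu_1\le1-m$, with equality only for quadratic cones. For any other cone with $m=7$ we therefore have $\gamma_1^+-\gamma_1^-=\sqrt{25+4\mu_1}<1$.
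\end{proof}

\subsection*{The reference region}
Until the end of Section \ref{sec:smooth}, the $S_i$ are as in Theorem \ref{thm:main2} (points are allowed), and $\bC_i=\partial E_i\subset\R^{m_i+1}$ are arbitrary regular minimizing cones. Let $S=\bigcup S_i$. Choose disjoint analytic tubular neighborhoods $B_3\times S_i$, with coordinates $(x,z)$. Let $r$ be a function, smooth on $M\setminus S$, which equals $|x|$ where $|x|\le2$ and is at least $2$ elsewhere. Let $g_0$ be a smooth metric which equals $dx^2+g_{S_i}$ on $\{r<2\}$, with $g_{S_i}$ analytic.

Round off the edge of $E_i\cap B_{3/2}$, take the product with $S_i$, and join the $k$ resulting sets by $k-1$ thin tubes. This gives an open set $\Omega$ that agrees with $E_i\times S_i$ in $\{r<1\}$. Its boundary $\Sigma$ is smooth away from $S$, and $\Omega$, $M\setminus\overline\Omega$ and $\Sigma\setminus S$ are connected.

Norms and derivatives without a subscript refer to $g_0$. For a tensor $f$ on $M\setminus S$, on $\Sigma\setminus S$, or on an open subset of either, let
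\[
\|f\|_{j,b}=\sup\sum_{i\le j}r^{i-b}|\nabla^if|.
\]
Let $t$ be the signed distance to $\Sigma$, negative in $\Omega$, and let $U_\tau=\{|t|<\tau\}$. Note that $|t|\le Cr$. For small $\eta>0$, both $t$ and the nearest point projection $\pi$ to $\Sigma$ are smooth on $\cT=\{|t|<3\eta r\}$, with scale invariant bounds on all derivatives. Fix a cutoff function $\zeta$ of $t/r$ which is $1$ for $|t|\le\eta r$ and $0$ for $|t|\ge2\eta r$.

For small $\tau$, each point of $U_\tau\setminus S$ is joined to $\Sigma\setminus S$ by a path of length at most $C|t|$ along which $r$ changes by a bounded factor. In $\cT$ use the normal segment, and outside $\cT$ use an arc of a great circle with $r$ and $z$ constant. Hence, on $U_\tau\setminus S$ or on $U_\tau\cap\cT$,
\begin{equation}\label{eq:path}
f|_\Sigma=0\ \text{ and }\ |\nabla f|\le r^b\quad\Longrightarrow\quad|f|\le Cr^b|t|.
\end{equation}

\subsection*{Real analytic functions}
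We use two theorems of Cartan and Grauert \cite{Car,Gra} about an analytic vector bundle over $M$. First, its analytic sections are $C^\infty$-dense among the smooth ones. Second (Theorem B), on any open cover of $M$, every \v Cech $1$-cocycle of analytic sections is the coboundary of a family of analytic sections.

Apply Theorem B to the cover by $\{r<2\}$ and $M\setminus S$. It gives $\log r=\ell_1-\ell$ on $\{0<r<2\}$, with $\ell_1$ analytic on $M\setminus S$ and $\ell$ analytic on $\{r<2\}$. So $\rho=e^{2\ell_1}$ extends to an analytic function on $M$, positive off $S$, with
\[
\rho=e^{2\ell}r^2\quad\text{on }\{r<2\}.
\]

\begin{Lemma}\label{lem:approx}
Let $f$ be a smooth tensor field on $M$ which is analytic on an open set $V\supset S$, and let $N\in\mathbb N$. There are smooth tensor fields $\xi_j$, analytic on $V$, such that $\xi_j\to0$ in $C^\infty(M)$ and $f+\rho^N\xi_j$ is analytic on $M$.
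\end{Lemma}
\begin{proof}
By Theorem B, $\rho^{-N}f=f_1-f_0$ on $V\setminus S$, with $f_1$ analytic on $M\setminus S$ and $f_0$ analytic on $V$. Then $\xi=f_1-\rho^{-N}f$ extends smoothly to $M$, it equals $f_0$ on $V$, and $f+\rho^N\xi$ is analytic on $M$. Subtract from $\xi$ a sequence of analytic approximations to it.
\end{proof}

\section{Constructing a stable smooth example}\label{sec:smooth}

Fix $\theta\in(0,1)$ and a number $a$ with $\max_ia(\bC_i)<a<n$. We keep $\Omega$ fixed and vary the metric. Our metrics will be pulled back by maps that are only $C^1$ along $S$. We therefore call $g$ \emph{admissible} if it is a $C^2$ metric on $M\setminus S$ with $g\ge cg_0$ and $\|g\|_{2,0}<\infty$. Since $\mathcal H^n(S)=0$, the perimeter $\Per_g$ is defined, comparable to $\Per_{g_0}$, and lower semicontinuous. In particular, isoperimetric regions exist.

\subsection{Subcalibrations}

\begin{Definition}
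Let $g$ be an admissible metric in which $\Sigma\setminus S$ has constant mean curvature $H$. A \emph{subcalibration} for $g$ is a locally Lipschitz vector field $X$ on $U_\tau\setminus S$, for some $\tau>0$, such that
\begin{itemize}
\item[(S1)] $X$ is the outer $g$-unit normal on $\Sigma\setminus S$, and $|\nabla X|\le C/r$;
\item[(S2)] $|X|_g^2\le1-c\,r^{a-2}t^2$;
\item[(S3)] $\sgn(t)(\dv_gX-H)\ge c\,r^{a-2}|t|$ almost everywhere.
\end{itemize}
\end{Definition}

If $X$ is bounded and satisfies (S1), then $|\nabla(r^{a-2}t^2X)|\le Cr^{a-2}|t|$. So for small $\sigma>0$ the substitution
\begin{equation}\label{eq:shrink}
X\longmapsto(1-\sigma r^{a-2}t^2)X
\end{equation}
preserves (S1) and (S3), and it turns $|X|_g\le1$ into (S2).

\begin{Lemma}\label{lem:cone}
Let $\bC=\partial E\subset\R^{m+1}$ be a regular minimizing cone with signed distance $t$, and let $a>a(\bC)$. On some punctured ball $B_{r_0}\setminus\{0\}$ there is a locally Lipschitz vector field satisfying {\rm(S1)--(S3)} for $\bC$, with the Euclidean metric and $H=0$.
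\end{Lemma}
\begin{proof}
The cone and the dilates of the two hypersurfaces of Theorem \ref{thm:HS} foliate $\R^{m+1}\setminus\{0\}$. Let $X_0$ be the continuous unit normal of this foliation which equals $\nu$ on $\bC$. The leaves are minimal, so $\dv X_0=0$ off $\bC$. We will add a field $Y$ tangent to the leaves. We work on the side $t>0$; on the other side, reverse the signs of $t$, $X_0$ and $Y$.

On the leaf $\Gamma$ write $x=x^\top+\psi X_0$. Then $\psi>0$ by transversality. On the graphical end,
\[
\psi=(u-r\partial_ru)\big(1+|(I+uA_\bC)^{-1}\nabla u|^2\big)^{-1/2},
\]
where $A_\bC=\nabla\nu$. As $\gamma<0$, the expansion of $u$ shows that on $\Gamma$
\begin{equation}\label{eq:psi}
ct\le\psi\le Ct,\qquad|\nabla^\Gamma\psi|\le C\psi/r,\qquad|A_\Gamma|\le C/r.
\end{equation}
It also shows that $|x^\top|/r\to1$ and $x^\top\cdot\nabla^\Gamma\log\psi\to\gamma$ at infinity. Let $W=r^{a-2}\psi^2x^\top$. Since $\dv_\Gamma x^\top=m$,
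\[
\dv_\Gamma W=r^{a-2}\psi^2\big(a+m-2+2\gamma+o(1)\big).
\]
By \eqref{eq:a}, this is positive for $r\ge R$ if $R$ is large. The flux of $W$ through $\Gamma\cap\partial B_R$ is positive, so $\int_{\Gamma\cap B_R}\dv_\Gamma W>0$. Hence there is a smooth function $f>0$ on $\Gamma$ such that $f-\dv_\Gamma W$ has compact support and integral zero. As $\Gamma$ is connected, this difference is the divergence of a compactly supported tangent field. After adding that field to $W$, we have
\[
\dv_\Gamma W\ge c\,r^{a-2}\psi^2\quad\text{on all of }\Gamma.
\]

Define $Y(\lambda y)=\lambda^aW(y)/\psi(y)$ for $y\in\Gamma$ and $\lambda>0$. In the coordinates $(\lambda,y)$ the volume element is $\lambda^m\psi\,d\lambda\,d\mathcal H^m$, so $\dv Y=\psi^{-1}\dv_\Gamma W$ on $\Gamma$. By \eqref{eq:psi} and homogeneity,
\[
\dv Y\ge c\,r^{a-2}t,\qquad|Y|\le Cr^{a-1}t.
\]
The derivatives of $Y$ and $X_0$ along the leaves are $O(r^{a-2}t)$ and $O(1/r)$, respectively. For the normal derivatives, Euler's identity gives on $\Gamma$
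\[
\psi\nabla_{X_0}Y=aY-\nabla_{x^\top}Y,\qquad
\psi\nabla_{X_0}X_0=-\nabla_{x^\top}X_0=-\nabla^\Gamma\psi.
\]
Thus $|\nabla Y|\le Cr^{a-1}$ and $|\nabla X_0|\le C/r$. If we set $Y=0$ on $\bC$, both fields are continuous across $\bC\setminus\{0\}$, hence locally Lipschitz.

So $X_0+Y$ satisfies (S1) and (S3) in $B_1\setminus\{0\}$, and $|X_0+Y|^2\le1+Cr^{2a-2}t^2$. Apply \eqref{eq:shrink} with a small $\sigma$. Then (S2) holds wherever $Cr^a\le\sigma/2$.
\end{proof}

\begin{Lemma}\label{lem:g1}
There is a smooth metric $g_1=e^{2u}g_0$, with $u=0$ on $\Sigma$ and near $S$, in which $\Sigma$ is minimal and has a subcalibration.
\end{Lemma}
\begin{proof}
Lemma \ref{lem:cone} gives a field $X$ on $\{0<r<r_0\}$, independent of $z$. We may assume $r_0<\frac12$. Choose cutoff functions $\chi,\chi_1$ with values in $[0,1]$ as follows: $\chi=1$ on $\{r\le r_0/2\}$ and $\chi$ is supported in $\{r<r_0\}$; $\chi_1=0$ on $\{r\le r_0/4\}$ and $\chi_1=1$ on $\{r\ge r_0/2\}$. Let $H_0$ be the $g_0$-mean curvature of $\Sigma$, extended to a smooth function that vanishes on $\{r<r_0\}$. On $U_\tau$, for small $\tau$, put
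\[
X_1=\chi X+(1-\chi)\nabla t,\qquad u=-tH_0/n+K\chi_1t^2,
\]
with $K\ge1$. Then $|X_1|\le1$ and $X_1$ satisfies (S1). On $\{r\ge r_0/4\}$ we have $X_1-\nabla t=O(|t|)$ and $\Delta t=H_0+O(|t|)$, and $X-\nabla t=O(|t|)$ where $X$ is defined. Therefore, with constants independent of $K$,
\[
\sgn(t)(\dv X_1+nX_1u)\ge
\begin{cases}
c\,r^{a-2}|t|&r\le r_0/4,\\
c|t|-CKt^2&r_0/4\le r\le r_0/2,\\
(2nK-C)|t|-CKt^2&r\ge r_0/2.
\end{cases}
\]
Take $K$ large and then $\tau$ small, and extend $u$ smoothly to $M$. By \eqref{eq:conf}, $\Sigma$ is minimal for $g_1$ and $e^{-u}X_1$ satisfies (S1) and (S3). Its $g_1$-length is at most $1$, so \eqref{eq:shrink} finishes the proof.
\end{proof}

\subsection{From local to global minimality}
Given $\tau$, choose compact connected smooth domains $D_-\subset\Omega$ and $D_+\subset M\setminus\overline\Omega$ whose interiors cover $M\setminus U_\tau$. Put $D=D_-\cup D_+$.

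\begin{Lemma}\label{lem:local}
Suppose that $g$ has a subcalibration on $U_\tau$. There is $\delta>0$ such that
\[
\Per_g(E)-H|E|_g>\Per_g(\Omega)-H|\Omega|_g
\]
whenever $|E\triangle\Omega|>0$ and $|(E\triangle\Omega)\cap D|<\delta$. The number $\delta$ depends only on $\tau$, $D$, the constants in {\rm(S1)} and {\rm(S2)}, and bounds for $|H|$, for $g$ and $g^{-1}$ on $M$, and for $r|\nabla g|$ on $U_\tau$.
\end{Lemma}
\begin{proof}
Multiply the subcalibration by a cutoff function which is supported in $U_\tau$ and equals $1$ outside $D$. Call the result $X$. The divergence theorem holds for $X$ on sets of finite perimeter, since $\dv_gX$ is integrable and cutting off in $\{r<\eps\}$ produces an extra term of size $\eps^{-1}|\{r<\eps\}|\to0$. Applying it to $E$ and to $\Omega$ gives, as in \cite[Proposition 4.1]{DPM},
\begin{multline}\label{eq:deficit}
\big(\Per_g(E)-H|E|_g\big)-\big(\Per_g(\Omega)-H|\Omega|_g\big)\\
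=\int_{\partial^*E}\big(1-g(X,\nu_E)\big)\,d\mathcal H_g^n+\int_{E\triangle\Omega}\sgn(t)(\dv_gX-H)\,dv_g.
\end{multline}
On $D$ we have $|X|_g\le1-c$ and $|\dv_gX-H|\le C$. Let $\mu=|(E\triangle\Omega)\cap D|$. For small $\mu$, the relative isoperimetric inequality in $D_\pm$ bounds the first integral below by $c\mu^{n/(n+1)}$. The part of the second integral over $D$ is at least $-C\mu$. Outside $D$ its integrand is positive almost everywhere, by (S3). The lemma follows.
\end{proof}

\begin{Definition}
An admissible metric is \emph{good} if $\Sigma\setminus S$ has constant mean curvature, a subcalibration exists, and $\Omega$ is the unique isoperimetric region of volume fraction $\theta$.
\end{Definition}

\begin{Proposition}\label{prop:global}
There is a good smooth metric $g_*$ on $M$ which equals $g_1$ near $\Sigma$.
\end{Proposition}
\begin{proof}
Take $D_\pm$ and $\delta$ from Lemma \ref{lem:local} for $g_1$. Choose smooth functions $f_-\ge0$ and $f_+\ge0$, compactly supported in $\Omega$ and $M\setminus\overline\Omega$ respectively, such that $\{f_\pm>0\}$ is connected and contains $D_\pm$. Normalize them by $\int f_-^{n+1}dv_{g_1}=\theta$ and $\int f_+^{n+1}dv_{g_1}=1-\theta$. For large $\Lambda$, the intermediate value theorem gives $\mu_\Lambda\to1$ such that $\Omega$ has volume fraction $\theta$ in
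\[
g^\Lambda=\big(1+\Lambda(\mu_\Lambda f_-+f_+)\big)^2g_1.
\]

Let $E_\Lambda$ be isoperimetric regions of fraction $\theta$ for $g^\Lambda$, along any sequence $\Lambda\to\infty$. Then
\begin{equation}\label{eq:chain}
\Per_{g_1}(E_\Lambda)\le\Per_{g^\Lambda}(E_\Lambda)\le\Per_{g^\Lambda}(\Omega)=\Per_{g_1}(\Omega).
\end{equation}
So a subsequence converges in $L^1$ to a set $E$. Moreover, the $g_1$-perimeter of $E_\Lambda$ in each compact subset of $\{f_\pm>0\}$ is $O(\Lambda^{-n})$. Hence $1_E$ is a constant $e_\pm\in\{0,1\}$ on $\{f_\pm>0\}$.

The densities $\Lambda^{-n-1}dv_{g^\Lambda}/dv_{g_1}$ converge uniformly to $(f_-+f_+)^{n+1}$. The volume constraint therefore gives $\theta=\theta e_-+(1-\theta)e_+$. Thus $(e_-,e_+)=(1,0)$, after passing to complements if necessary when $\theta=\frac12$. This means that $|(E_\Lambda\triangle\Omega)\cap D|\to0$. By Lemma \ref{lem:local} and \eqref{eq:chain}, $E_\Lambda=\Omega$ far along the subsequence. So $g^\Lambda$ is good for all large $\Lambda$.
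\end{proof}

\subsection{Stability}

\begin{Proposition}\label{prop:stable}
Let $g$ be good. Let $g_j$ be admissible metrics in which $\Sigma\setminus S$ has constant mean curvature and $\Omega$ has volume fraction $\theta$. Suppose that either
\begin{itemize}
\item[(a)] $\|g_j-g\|_{2,a}\to0$, or
\item[(b)] $g_j\to g$ uniformly, and $g_j=g$ on a fixed neighborhood of $\Sigma$.
\end{itemize}
Then $g_j$ is good for all large $j$.
\end{Proposition}
\begin{proof}
\textbf{Step 1.} \emph{For large $j$, the $g_j$ have subcalibrations on a fixed $U_\tau$, with fixed constants.}

Let $X$ be a subcalibration for $g$. In case (b), restrict it to a smaller $U_\tau$. In case (a), write $g'=g_j$ and $\eps=\|g'-g\|_{2,a}$. Let $H$ and $H'$ be the two mean curvatures, so that $H'\to H$. Put $J=dv_{g'}/dv_g$ and $Q=J^{-2}g'$. On $\cT$ put
\[
\bn=\frac{\nabla^gt}{|dt|_g},\qquad\bn'=J\,\frac{\nabla^{g'}t}{|dt|_{g'}}.
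\]
Each of $J-1$, $Q-g$ and $\bn'-\bn$ has $\|\cdot\|_{2,a}$-norm at most $C\eps$. Define
\[
Z=X+\zeta(\bn'-\bn),\qquad X'=Z/J.
\]
Clearly $X'$ satisfies (S1) for $g'$.

For (S3), note that $J\dv_{g'}X'=\dv_gZ$. Hence
\[
J(\dv_{g'}X'-H')=\dv_gX-H+\mathcal E,\qquad
\mathcal E=\dv_g\big(\zeta(\bn'-\bn)\big)+H-JH'.
\]
On $\Sigma\setminus S$ we have $\dv_g\bn=H$ and $\dv_g\bn'=JH'$, so $\mathcal E=0$ there. Also $|\nabla\mathcal E|\le C\eps r^{a-2}$. By \eqref{eq:path}, $|\mathcal E|\le C\eps r^{a-2}|t|$, and (S3) follows for small $\eps$.

For (S2), note that $|X'|_{g'}^2=Q(Z,Z)$. Where $|t|\ge\eta r$,
\[
Q(Z,Z)\le|X|_g^2+C\eps r^a\le|X|_g^2+C\eps r^{a-2}t^2.
\]
Where $|t|\le\eta r$ we have $Z=\bn'+V$ with $V=X-\bn$, and $|V|\le C|t|/r$ by \eqref{eq:path}. Moreover $Q(\bn',\bn')=1$ and
\[
Q(\bn',\cdot)=\kappa\,g(\bn,\cdot),\qquad\kappa=\frac{|dt|_g}{J|dt|_{g'}}=1+O(\eps r^a).
\]
Since $2g(\bn,V)=|X|_g^2-1-|V|_g^2$, we obtain
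\[
Q(Z,Z)=1+\kappa(|X|_g^2-1)+(Q-\kappa g)(V,V)\le1-(c-C\eps)r^{a-2}t^2.
\]

\textbf{Step 2.} \emph{Uniqueness.} By Step 1, Lemma \ref{lem:local} holds for all large $j$ with the same $D$ and $\delta$. Let $E_j$ be isoperimetric of fraction $\theta$ for $g_j$. As $g_j\to g$ uniformly, every subsequence has a further subsequence converging in $L^1$ to a set $E$ with $|E|_g=\theta|M|_g$ and $\Per_g(E)\le\Per_g(\Omega)$. Since $g$ is good, $E=\Omega$, after passing to complements if necessary when $\theta=\frac12$. But $|E_j|_{g_j}=|\Omega|_{g_j}$, so Lemma \ref{lem:local} forces $E_j=\Omega$ far along this subsequence.
\end{proof}

We will apply this to graphs over $\Sigma$. For a $C^3$ function $v$ on $\Sigma\setminus S$ with $\|v\|_{3,1+a}$ small, let
\[
\Phi_v(y)=\exp_y\big(\zeta(y)\,v(\pi(y))\,\nabla t(y)\big)\quad\text{on }\cT,
\]
and let $\Phi_v$ be the identity elsewhere. This is a $C^1$ diffeomorphism of $M$ and is $C^3$ off $S$. It fixes $S$, and its differential there is the identity. The boundary $\Sigma_v$ of $\Omega_v=\Phi_v(\Omega)$ is the union of $S$ and the normal graph of $v$.

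Let $\cG$ be the Banach space of symmetric $2$-tensors of class $C^n$ on $M$ whose derivatives of order at most $n$ vanish on $S$. Then $\|h\|_{n,a}\le C\|h\|_\cG$. Near $S$ we have $\Phi_v(x,z)=(x+\xi,z)$, where $\xi$ is linear in $v$ and $\|\xi\|_{3,1+a}\le C\|v\|_{3,1+a}$. The chain rule therefore shows that
\begin{equation}\label{eq:cont}
(h,v)\longmapsto\Phi_v^*(g_*+h)-g_*\quad\text{is continuous into the norm }\|\cdot\|_{2,a},
\end{equation}
for $h\in\cG$ and small $v$, the latter with the norm $\|\cdot\|_{3,1+a}$.

\begin{Remark}\label{rem:reduce}
Suppose that $g$ is a smooth metric, $g-g_*\in\cG$, and $\Phi_v^*g$ is good. Then $\Omega_v$ is the unique isoperimetric region of fraction $\theta$ for $g$. Its boundary is connected, and is smooth off $S$ by elliptic regularity. At a point of $S_i$ we have $g=g_0$ and $d\Phi_v=\mathrm{id}$. So the unique tangent cone there is $\bC_i\times\R^{n-m_i}$, and $\Sing(\Sigma_v)=S$. To prove the two theorems, it remains to find such a pair with $g$ analytic and with mean curvature of the same sign as $H$.
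\end{Remark}

\section{Proof of the main Theorem \ref{thm:main}}\label{sec:main}

Now $S=\{p_1,\dots,p_k\}$. Choose $a$ so that $1+a$ is not an indicial root of any $\bC_i$. If $H\ne0$, also take $a<1$, which is possible by the hypothesis and Lemma \ref{lem:a}.

Let $C^{j,1/2}_b$ be the H\"older space on $\Sigma\setminus S$ whose norm is $\|\cdot\|_{j,b}$ plus the correspondingly weighted $\frac12$-H\"older seminorm of the $j$th derivatives. Put $\cX=C^{3,1/2}_{1+a}$ and $\cY=C^{1,1/2}_{a-1}$. Note that $\cY$ contains the constants if $a<1$. Let $L$ be the Jacobi operator of $\Sigma$ in $g_*$. Near $p_i$ it is the Jacobi operator of $\bC_i$, so the standard elliptic theory on manifolds with conical points applies.

\begin{Theorem}[{\cite{LM,MP}; see also \cite[Chapter 6]{Mar}}]\label{thm:fred}
If $1+a$ is not an indicial root of any $\bC_i$, then $L:\cX\to\cY$ is Fredholm. Its image is the annihilator, under the $L^2$ pairing, of a finite dimensional space of smooth solutions of $Lw=0$ on $\Sigma\setminus S$.
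\end{Theorem}

Choosing test functions dual to a basis of that space, we get
\begin{equation}\label{eq:coker}
\cY=L\cX+C_c^\infty(\Sigma\setminus S).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For small $(h,v)\in\cG\times\cX$, let $\mathsf H(h,v)$ be the mean curvature of $\Sigma_v$ in $g_*+h$, viewed as a function on $\Sigma\setminus S$. Let $\Theta(h,v)$ be the volume fraction of $\Omega_v$ in $g_*+h$. Put $\mathcal F=(\mathsf H,\Theta)$, so that $\mathcal F(0,0)=(0,\theta)$.

\textbf{Step 1.} \emph{$\mathcal F$ is a $C^1$ map into $\cY\times\R$ near the origin.}

For $\Theta$ this follows by integrating along the normals. For $\mathsf H$, take $y\in\Sigma\setminus S$ and rescale a ball of radius $\eta r(y)$ about $y$ by the factor $1/r(y)$. The rescaled data $(\hat h,\hat v)$ have norm at most $Cr(y)^a\|(h,v)\|$ in $C^7\times C^{3,1/2}$. The rescaled mean curvature $r(y)\mathsf H$ is a smooth function of the base point, the $2$-jet of $\hat v$, and the $1$-jet of $\hat h$ at the corresponding point of the graph. Hence it is a $C^2$ function of $(\hat h,\hat v)$ with values in $C^{1,1/2}$. It vanishes at the origin, and its first two derivatives are bounded independently of $y$. Dividing by $r(y)^a$ and taking the supremum over $y$ proves the claim.

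\textbf{Step 2.} \emph{$D\mathcal F(0,0)$ is onto.}

We have $D\mathsf H(0,v)=-Lv$. For $u\in C_c^\infty(M\setminus S)$, \eqref{eq:conf} gives $D\mathsf H(2ug_*,0)=n\,\partial_\nu u$, which is an arbitrary element of $C_c^\infty(\Sigma\setminus S)$. So $D\mathsf H$ is onto, by \eqref{eq:coker}. If $u\ge0$ is nonzero and supported in $\Omega$, then $D\mathsf H(2ug_*,0)=0$ and $D\Theta(2ug_*,0)>0$. Hence $D\mathcal F$ is onto.

\textbf{Step 3.} \emph{Analytic solutions.}

The restriction of $D\mathcal F$ to $\{0\}\times\cX$ is Fredholm. The quotient of $\cY\times\R$ by its image is therefore finite dimensional, and by Step 2 the space $\cG$ maps continuously onto this quotient. Smooth tensors that vanish near $S$ are dense in $\cG$. By Lemma \ref{lem:approx} with $N=n$, so are the analytic elements of $\cG$. Hence there is a finite dimensional space $\mathcal A\subset\cG$ of analytic tensors such that $D\mathcal F$ maps $\mathcal A\times\cX$ onto $\cY\times\R$. The kernel of this restriction is finite dimensional, so it has a closed complement.

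Apply the implicit function theorem on that complement. For all small $h_0\in\cG$ and $\lambda\in\R$, where we take $\lambda=0$ if $H=0$, it gives $(h,v)\in\mathcal A\times\cX$ with
\[
\mathcal F(h_0+h,v)=(\lambda,\theta),
\]
and $(h,v)\to0$ as $(h_0,\lambda)\to0$. The metric $g_*$ is analytic near $S$. So Lemma \ref{lem:approx} gives a sequence $h_{0,j}\to0$ in $\cG$ with $g_*+h_{0,j}$ analytic. Take $\lambda_j=H/j$, and let $(h_j,v_j)$ be the corresponding solutions.

The metrics $\tilde g_j=g_*+h_{0,j}+h_j$ are analytic. By \eqref{eq:cont} and Proposition \ref{prop:stable}(a), $\Phi_{v_j}^*\tilde g_j$ is good for large $j$. Remark \ref{rem:reduce} completes the proof.
\end{proof}

Without the volume constraint, the argument gives the following.

\begin{Theorem}\label{thm:hom}
Let $M$ be as in Theorem \ref{thm:main} and oriented, and let $\alpha\in H_n(M;\Z)$ be a nonzero primitive class. Let $p_1,\dots,p_k$ be distinct points and $\bC_1,\dots,\bC_k\subset\R^{n+1}$ regular minimizing cones. Then $M$ has an analytic metric in which $\alpha$ contains exactly one mass-minimizing integral current. Its singular set is $\{p_1,\dots,p_k\}$, and its tangent cone at $p_i$ is $\bC_i$.
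\end{Theorem}
\begin{proof}
The class $\alpha$ is represented by a connected oriented embedded hypersurface \cite{MePa}. We may move it off a ball containing $\overline\Omega$ and $\{r\le1\}$. Join it to $\partial\Omega$ by a tube in $\{r>1\}$, respecting orientations, and let $\Sigma$ now denote the result. Then $\Sigma$ represents $\alpha$, the sets $\Sigma\setminus S$ and $M\setminus\Sigma$ are connected, and $t$ is defined near $\Sigma$. Lemma \ref{lem:g1} and Step 1 of Proposition \ref{prop:stable} take place near $\Sigma$, so they are unchanged.

For a set $F$ of finite perimeter let $\mathbf A_g(F)=\mathcal H_g^n(\Sigma\triangle\partial^*F)$. Off $\Sigma$ this measures the perimeter of $F$, and in $U_\tau$ it measures the perimeter of $E=\{t<0\}\triangle F$. It is unchanged when $F$ is replaced by its complement. Now call $g$ good if $\Sigma$ is minimal, a subcalibration exists, and $\emptyset$ and $M$ are the only minimizers of $\mathbf A_g$.

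Take for $D$ a single connected domain in $M\setminus\Sigma$. The field in \eqref{eq:deficit} is supported in $U_\tau$, so the proof of Lemma \ref{lem:local} gives $\mathbf A_g(F)>\mathbf A_g(\emptyset)$ whenever $|F|>0$ and $|F\cap D|<\delta$. In Proposition \ref{prop:global} use $(1+\Lambda f)^2g_1$, with a single function $f$ in place of $f_\pm$. The characteristic function of a limit of minimizers is constant on $D$, so the last inequality applies after passing to complements if necessary. This gives a good metric $g_*$. Step 2 of Proposition \ref{prop:stable} holds with $\mathbf A_g$ in place of $\Per_g$ and no constraint. The proof of Theorem \ref{thm:main}, with $\Theta$ omitted and $\lambda=0$, then gives an analytic $g$ with $\Phi_v^*g$ good.

Any integral cycle in $\alpha$ has the form $T=[\Sigma_v]+\partial(\phi[M])$, with $\phi$ an integer valued $BV$ function. For $F=\{\phi\text{ odd}\}$, the multiplicity of $T$ is odd almost everywhere on $\Sigma_v\triangle\partial^*F$. So the mass of $T$ is at least $\mathcal H^n_g(\Sigma_v)$, with equality only if $T$ is carried by $\Sigma_v$ with multiplicity one. In that case $T=\pm[\Sigma_v]$ by the constancy theorem. The sign is $+$ because $H_n(M;\Z)$ has no torsion.
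\end{proof}

\section{Proof of Theorem \ref{thm:main2}}\label{sec:main2}

By Lemma \ref{lem:a} we may take $a=\frac12$. Local computations are made near one $S_i$, and we drop the index. Thus $m=p+q+1$. Write $|x'|=r\cos\vartheta$ and $|x''|=r\sin\vartheta$. Exchanging the factors if necessary, we have $E=\{\vartheta<\vartheta_0\}$ with $\tan^2\vartheta_0=q/p$.

\begin{Lemma}\label{lem:ode}
There is a function $\phi$, analytic near $0\in\R$, with $\phi(0)=\vartheta_0$ and $\phi'(0)<0$, such that for each $\lambda\in\R$ the boundary of $\{\vartheta<\phi(\lambda r)\}\subset\R^{m+1}$ has mean curvature $\lambda$ wherever $r>0$ and $|\lambda|r$ is small.
\end{Lemma}
\begin{proof}
For a region $\{\vartheta<\phi(r)\}$, put $\tan\beta=r\phi'$. The outer normal is $-\sin\beta\,e_r+\cos\beta\,e_\vartheta$, and the volume density is $r^m\cos^p\vartheta\sin^q\vartheta$. So the mean curvature is
\[
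-r^{-m}(r^m\sin\beta)'+r^{-1}\cos\beta\,(q\cot\phi-p\tan\phi).
\]
It equals $1$ exactly when
\[
r\phi'=\tan\beta,\qquad r\beta'=-m\tan\beta+q\cot\phi-p\tan\phi-r/\cos\beta.
\]
The right sides are analytic and vanish at $(r,\phi,\beta)=(0,\vartheta_0,0)$. The Briot--Bouquet theorem \cite[Chapter 4]{IKSY} gives an analytic solution through this point, provided that the Jacobian in $(\phi,\beta)$ has no positive integer eigenvalue. Its characteristic polynomial is $y^2+my+2(m-1)$, so this holds. Comparing linear terms gives $\phi'(0)=\beta'(0)=-1/(3m-1)$. Finally, $\phi(\lambda r)$ and $\beta(\lambda r)$ solve the same system with last term $-\lambda r/\cos\beta$, which is the system for mean curvature $\lambda$.
\end{proof}

Write $\sin^2\phi(s)=b_0(s^2)-s\,b_1(s^2)$, with $b_0,b_1$ analytic and $b_1(0)>0$. For small $\lambda$ define, near $S$, the analytic functions
\[
\omega=e^{3\ell}/b_1(\lambda^2r^2)>0,\qquad A_\lambda=\omega\,\big(|x''|^2-r^2b_0(\lambda^2r^2)\big).
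\]
Then
\begin{equation}\label{eq:F}
A_\lambda\pm\lambda\rho^{3/2}=\omega\,\big(|x''|^2-r^2\sin^2\phi(\pm\lambda r)\big).
\end{equation}
For $\lambda\ne0$ these two functions are not analytic along $S$, but their product is. This is why we treat the two sheets, of mean curvature $\lambda$ and $-\lambda$, together.

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Extend $A_0$ to a smooth function on $M$ which has the sign of $t$ and satisfies $dA_0\ne0$ on $\Sigma\setminus S$. Then $|A_0|\ge cr|t|$ on $M$, and $\partial_\nu A_0\ge cr$ on $\Sigma$. The implicit function theorem on rescaled balls gives the following.
\begin{itemize}
\item[$(*)$] If $\|F-A_0\|_{4,3}$ is small, then $\{F<0\}=\Omega_v$ and $\{F=0\}=\Sigma_v$, with $dF\neq0$ on $\Sigma_v\setminus S$. The function $v$ depends continuously on $F$ in the norm $\|\cdot\|_{3,2}$, and hence in $\|\cdot\|_{3,1+a}$.
\end{itemize}
Extend $A_\lambda$ to $M$ as $A_0+\chi(A_\lambda-A_0)$, where $\chi$ is a fixed cutoff function equal to $1$ near $S$. Put $F^\pm=A_\lambda\pm\lambda\rho^{3/2}$. Then $\|F^\pm-A_0\|_{j,3}=O(|\lambda|)$ for every $j$. Let $v^\pm$, $\Omega^\pm$ and $\Sigma^\pm$ be given by $(*)$.

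\textbf{Step 1.} \emph{There are a small $\lambda$ with the sign of $H$ and a smooth metric $g_3$, equal to $g_0$ near $S$, such that $\Sigma^\pm\setminus S$ has mean curvature $\pm\lambda$ and $\Phi_{v^+}^*g_3$ is good.}

If $H=0$, take $\lambda=0$ and $g_3=g_*$. Suppose $H\neq0$. By Lemma \ref{lem:ode} and \eqref{eq:F}, the $g_*$-mean curvature of $\Sigma^+$ equals $\lambda$ on a fixed neighborhood of $S$. Elsewhere it tends smoothly to $0$ as $\lambda\to0$. By \eqref{eq:conf}, we can make it equal to $\lambda$ everywhere by a conformal change with $u=F^+w$, where $w$ vanishes near $S$ and tends smoothly to $0$. A further small conformal change, supported in a fixed ball in $\Omega^+\cap\Omega^-$, makes the volume fraction of $\Omega^+$ equal to $\theta$. The resulting metric $g_2$ satisfies $g_2-g_*\to0$ in $\cG$. By \eqref{eq:cont} and Proposition \ref{prop:stable}(a), $\Phi_{v^+}^*g_2$ is good for small $\lambda$. Fix such a $\lambda$ with the sign of $H$.

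The $g_2$-mean curvature of $\Sigma^-$ equals $-\lambda$ near $S$, and $\Sigma^+\cap\Sigma^-=S$. So it can be made equal to $-\lambda$ everywhere by a conformal change with $u=F^-w$, where now $w$ is smooth and vanishes near $\Sigma^+$. The functions $u_j=j^{-1}\sin(jF^-)\,w$ have the same $1$-jet along $\Sigma^-$, so they have the same effect, and they tend to $0$ uniformly. Restore the volume fraction as before. By Proposition \ref{prop:stable}(b), a large $j$ gives the required metric $g_3$.

\textbf{Step 2.} \emph{Analytic approximation.}

Let $N=n+7$. By Lemma \ref{lem:approx}, there are sequences of analytic functions and analytic metrics
\[
\tilde A=A_\lambda+\rho^N\xi,\qquad\tilde g=g_3+\rho^N\xi',
\]
where $\xi,\xi'$ are analytic on a fixed neighborhood of $S$ and tend to $0$ in $C^\infty(M)$. We suppress the index, and all limits below are along this sequence. Put $\tilde F^\pm=\tilde A\pm\lambda\rho^{3/2}$. By $(*)$, its zero set $\tilde\Sigma^\pm$ is the graph of a function $\tilde v^\pm\to v^\pm$. Let $\tilde H^\pm$ be the mean curvature of $\tilde\Sigma^\pm$ in $\tilde g$. Define
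\[
G=\begin{cases}\tilde F^+\tilde F^-=\tilde A^2-\lambda^2\rho^3&\text{if }\lambda\ne0,\\ \tilde A&\text{if }\lambda=0.\end{cases}
\]
This function is analytic on $M$, and its zero set is $\tilde\Sigma^+\cup\tilde\Sigma^-$. Off $S$, this set is an analytic hypersurface on which $dG\ne0$. On that hypersurface consider the analytic function
\begin{equation}\label{eq:w}
w=\frac{\pm\lambda-\tilde H^\pm}{n\rho^n\,\partial_\nu G}\qquad\text{on }\tilde\Sigma^\pm\setminus S,
\end{equation}
where $\nu$ is the outer $\tilde g$-unit normal of $\{\tilde F^\pm<0\}$. We will extend $w$ to a small analytic function on $M$.

\textbf{Step 3.} \emph{On a fixed neighborhood $V_0$ of $S$, the function $w$ has an analytic extension $w_0$, and $w_0\to0$ smoothly.}

Let $\Xi$ denote the $2$-jet of $(\xi,\xi')$. Let $\cR$ be the ring of germs, along the compact set $\{x=0,\ s=0,\ \Xi=0\}$, of analytic functions of the independent variables $(x,z,s,\Xi)$, where $s\in\R$. Let $\cI\subset\cR$ be the ideal of germs that vanish when $\Xi=0$. We evaluate a germ on $\tilde\Sigma^\pm$ by substituting $s=\pm r$ and the actual jet. Far along the sequence, this makes sense on a fixed neighborhood of $S$. All the germs below are independent of the sign and of the index.

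Put $\kappa(s)=s^2\sin^2\phi(\lambda s)$ and $f=|x''|^2-\kappa(s)$. By \eqref{eq:F}, $\tilde F^\pm=\omega\tilde f$ with $\tilde f=f+\rho^N\xi/\omega$. So $\tilde H^\pm=Q/W^{3/2}$, where
\[
W=|\nabla\tilde f|^2,\qquad Q=W\Delta\tilde f-\nabla^2\tilde f(\nabla\tilde f,\nabla\tilde f)
\]
are computed in $\tilde g$. Let $W_0,Q_0$ be the same expressions for $f$ and $g_0$. The function $\kappa_1=\kappa'/s$ is analytic. Since $\nabla s=x/s$,
\[
\nabla f=2x''-\kappa_1x,\qquad\nabla^2f=2(dx'')^2-\kappa_1dx^2-s^{-1}\kappa_1'\,x\otimes x.
\]
The $j$th derivatives of $\tilde f-f$ and $\tilde g-g_0$, for $j\le2$, lie in $s^{2N-2j}\cI$. As $Q$ is linear in the Hessian, it follows that $W-W_0$ and $Q-Q_0$ lie in $s^{2N-4}\cI$.

Using $|x|^2=s^2$, the formulas above show that $W_0$ and $sQ_0$ are polynomials in $|x''|^2$ with coefficients analytic in $s$. If we substitute $|x''|^2=\kappa(s)$, then $W_0$ becomes
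\[
4\kappa-4\kappa\kappa_1+s^2\kappa_1^2=s^2\big(\sin^22\vartheta_0+O(s)\big)=\sigma(s)^2,
\]
where $\sigma(s)/s$ is analytic and positive. Under the same substitution $Q_0$ becomes $\lambda\sigma^3$, because on $\Sigma^\pm$ we have $W_0^{1/2}=\pm\sigma$ and the mean curvature is $\pm\lambda$. On $\tilde\Sigma^\pm$ we have $|x''|^2-\kappa(s)\in s^{2N}\cI$. Hence, on $\tilde\Sigma^\pm$,
\[
W\in\sigma^2+s^{2N-4}\cI,\qquad Q\in\lambda\sigma^3+s^{2N-4}\cI.
\]
Consequently
\[
W^{1/2}\in\pm\sigma\,(1+s^{2N-6}\cI),\qquad\tilde H^\pm\in\pm(\lambda+s^{2N-7}\cI).
\]

If $\lambda\ne0$, then $\tilde F^\mp=-2\lambda e^{3\ell}s^3$ on $\tilde\Sigma^\pm$. So $\partial_\nu G=\omega W^{1/2}\tilde F^\mp$ is $\pm s^4$ times a unit of $\cR$. If $\lambda=0$, then $\partial_\nu G=\omega W^{1/2}$ is $\pm s$ times a unit. In both cases the signs cancel in \eqref{eq:w}. Since $2N-7-2n-4\ge2$, the function $w$ is given on both sheets by a single element of $s^2\cI$. Splitting this element into its even and odd parts in $s$, we get
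\[
w=s^2P_0(x,z,s^2,\Xi)+s^3P_1(x,z,s^2,\Xi),
\]
where $P_0$ and $P_1$ are analytic and vanish when $\Xi=0$.

If $\lambda\ne0$, then on both sheets
\[
s^2=|x|^2,\qquad s^3=-\lambda^{-1}e^{-3\ell}\tilde A.
\]
The right sides are analytic functions of $(x,z)$, and substituting them defines $w_0$. If $\lambda=0$, the two sheets coincide, so the formula for $w$ holds at each point with both $s=r$ and $s=-r$. Averaging shows that we may take $w_0=|x|^2P_0(x,z,|x|^2,\Xi)$. In both cases $w_0\to0$ smoothly, because $\Xi\to0$ smoothly.

\textbf{Step 4.} \emph{The function $w$ has an analytic extension $\hat w$ to $M$, and $\hat w\to0$ in $C^n$.}

Cover $M$ by $V_0$ and by open sets $V_\alpha\subset M\setminus S$ on which $w$ has analytic extensions $w_\alpha$. The overlaps of distinct members of the cover avoid $S$. So the functions $(w_\alpha-w_\beta)/G$ are analytic, and they form a cocycle. By Theorem B there is an analytic function $w'$ on $M$ such that $(w'-w_\alpha)/G$ is analytic on every member of the cover, including $V_0$.

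Away from $S$, the hypersurface $\{G=0\}$ converges smoothly to the embedded hypersurface $(\Sigma^+\cup\Sigma^-)\setminus S$, and $w\to0$ smoothly there by Step 1. So $w$ also has a smooth extension $w''$ to $M$ which equals $w_0$ near $S$ and tends to $0$ in $C^\infty$. The quotient $(w'-w'')/G$ is smooth on $M$. Approximate it closely enough by an analytic function $\psi$, and put $\hat w=w'-G\psi$.

\textbf{Step 5.} \emph{Conclusion.}

Let $G_\infty$ be the limit of $G$. By density, we can fix an analytic function $\varphi$ with
\[
\int_M(1_{\Omega^+}-\theta)\,\rho^nG_\infty^2\,\varphi\,dv_{g_3}\ne0.
\]
For $\mu\in\R$ consider the analytic metric
\[
\hat g=e^{2u}\tilde g,\qquad u=\rho^nG\,(\hat w+\mu G\varphi).
\]
On $\tilde\Sigma^+\setminus S$ we have $u=0$ and $n\,\partial_\nu u=\lambda-\tilde H^+$. By \eqref{eq:conf}, $\tilde\Sigma^+$ has mean curvature $\lambda$ in $\hat g$, for every $\mu$. The functions
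\[
\mu\longmapsto|\Omega_{\tilde v^+}|_{\hat g}-\theta|M|_{\hat g}
\]
converge locally uniformly to a function which, by the choice of $\varphi$, has a simple zero at $\mu=0$. So we can choose $\mu\to0$ such that the volume fraction is exactly $\theta$.

With this choice, $\hat g-g_3\to0$ in $\cG$ and $\tilde v^+\to v^+$. By \eqref{eq:cont} and Proposition \ref{prop:stable}(a), applied to the good metric $\Phi_{v^+}^*g_3$, the metric $\Phi_{\tilde v^+}^*\hat g$ is good far along the sequence. Remark \ref{rem:reduce} completes the proof.
\end{proof}

\section{Open problems}

\noindent\textbf{1. Other tangent cones.}
For $H\ne0$, the proof of Theorem \ref{thm:main} uses only that $a(\bC_i)<1$. We do not know whether this condition is needed. We also do not know whether Theorem \ref{thm:main2} holds for all regular minimizing cones, since Section \ref{sec:main2} relies on an algebraic equation for the cone.

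\medskip
\noindent\textbf{2. Other singular sets.}
For smooth metrics, area-minimizing hypersurfaces can have fractal singular sets, by work of Simon \cite{Sim23} and Liu \cite{Liu}. The singular sets constructed here are all analytic submanifolds. Must the singular set of an isoperimetric boundary in a closed analytic Riemannian manifold have finitely many components?

\end{document}
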